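# A short proof of the existence of conformal-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard and Madani proved an Eells–Sampson theorem for conformal-harmonic maps on four-manifolds. Their proof rests on a fully nonlinear existence theorem of Gursky and Viaclovsky and on Lamm's blow-up analysis of a fourth-order flow. We give a short proof that uses neither. Coercivity follows from a linear eigenvalue problem. Compactness follows by running the classical harmonic map flow for a finite time on each term of a minimizing sequence. The map obtained minimizes the conformal energy in its homotopy class.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian four-manifold with scalar curvature $S$, and let $(N^n,h)$ be a closed Riemannian manifold. For $u:M\to N$ write
$$
\tau=\operatorname{tr}\nabla du,\qquad T=u^*h,\qquad e=|du|^2=\operatorname{tr}T .
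$$
Bérard's conformal energy [1] is
$$
\mathcal E(u)=\int_M\big(|\tau|^2+\langle B,T\rangle\big)\,dV,\qquad B=\tfrac23Sg-2\operatorname{Ric}.
$$
Its critical points are called *conformal-harmonic*, or *C-harmonic*. The energy depends only on the conformal class $[g]$ (see the Appendix). So do the Yamabe constant and the total $Q$-curvature,
$$
\mu=\inf_{g'\in[g]}\frac{\int_M S_{g'}\,dV_{g'}}{\operatorname{Vol}(g')^{1/2}},\qquad
\kappa=\frac1{12}\int_M\big(S^2-3|\operatorname{Ric}|^2\big)\,dV .
$$

**Theorem.** *Suppose that $N$ has nonpositive sectional curvature, that $\mu>0$, and that $\kappa+\frac16\mu^2>0$. Put*
$$
\theta=\frac13\sqrt{1+\frac{48\max(-\kappa,0)}{\mu^2}},
$$
*so that $\theta<1$.*

**(a)** *Every smooth map $u:M\to N$ satisfies*
$$
\mathcal E(u)\ \ge\ \frac{(1-\theta)\mu}{2}\Big(\int_M|du|^4\,dV\Big)^{1/2}.
$$

**(b)** *Every homotopy class of maps $M\to N$ contains a smooth map that minimizes $\mathcal E$ in that class. In particular, it contains a smooth C-harmonic map.*

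### Previous results

The existence of a C-harmonic map in each homotopy class, under exactly these hypotheses, is the main theorem of Biquard and Madani [2]. Theirs is the only proof I know of; see [11, 12] for recent accounts of the subject. It has two deep inputs.

1. The inequality $\mathcal E(u)\ge c\|du\|_2^2$ is deduced from the existence of a conformal metric with $\operatorname{Ric}<Sg$. Gursky and Viaclovsky [8] construct that metric by solving a fully nonlinear $\sigma_2$-equation, using the continuity method, a priori estimates up to second order, and Evans–Krylov theory. They use it to prove that the Paneitz operator is nonnegative with kernel the constants, extending a theorem of Gursky [6].
2. The map is obtained from the fourth-order gradient flow of $\mathcal E$. This uses Lamm's analysis of the biharmonic map flow [9]: local energy estimates, $\varepsilon$-regularity, blow-up, and a Liouville theorem that excludes bubbles.

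One could instead minimize in $W^{2,2}$, as Gastel and Nerf [4] do for an extrinsic analogue of $\mathcal E$. But $W^{2,2}$ is critical in dimension four, so that route needs a critical regularity theorem of the kind proved in [10, 15]. It also still needs coercivity.

### What is new

The proof below removes both inputs.

* **Coercivity (§2).** We let the conformal metric depend on the map. It suffices to make the scalar curvature almost proportional to $|du|^2$, and this is a *linear* eigenvalue problem.
* **Compactness (§3).** The harmonic map flow, stopped at a suitable time, turns any minimizing sequence into one that is bounded in $W^{2,4}$. This space embeds compactly in $C^0$, so no concentration occurs. Smoothness of the limit then follows from linear elliptic theory (§§4–5).

The conclusions are also stronger than those stated in [2]. The map is a minimizer, and inequality (a) is conformally invariant with an explicit constant. We do not reprove the existence of the Gursky–Viaclovsky metric or the global existence of the fourth-order flow, since the theorem needs neither.

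Several ideas are borrowed. The integrated Bochner inequality (2) is the one used in [8, 2]. Adapting a conformal metric to a given tensor through a perturbed conformal Laplacian is in the spirit of Gursky and LeBrun [7]. Estimating minimizers of one functional along the gradient flow of another is the "flow interchange" idea of Matthes, McCann and Savaré [13]. The computation behind (5) appears in [9, 2], where it controls the Dirichlet energy along the fourth-order flow.

### Classical tools

We write $\Delta=\operatorname{tr}\nabla^2$, and $\|\cdot\|_p$ for the $L^p$ norm. We fix an isometric embedding $N\subset\mathbb R^L$ with second fundamental form $A$. Besides the Sobolev and Rellich theorems, we use the following facts.

**Bochner's formula** [3]. If $N$ has nonpositive curvature, every smooth map satisfies
$$
\tfrac12\Delta e\ \ge\ |\nabla du|^2+\langle\nabla\tau,du\rangle+\langle\operatorname{Ric},T\rangle. \tag{1}
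$$

**The harmonic map flow** [3]. If $N$ is closed with nonpositive curvature, the second-order equation $\partial_tu=\tau(u)$ has a smooth solution on $M\times[0,\infty)$ for every smooth initial map. The reason is that $(\partial_t-\Delta)e\le Ce$ by (1), so the maximum principle bounds $e$ on finite time intervals. We do not use convergence of the flow.

**Linear elliptic theory** ([5, Chs. 8–9], [14, Ch. 13]).

* For smooth $f>0$, the lowest eigenvalue $\lambda$ of $-6\Delta\phi+S\phi=\lambda f\phi$ has a smooth positive eigenfunction.
* Let $1<p<\infty$ and let $k\ge-1$ be an integer. A distribution $z$ with $\Delta z\in W^{k,p}_{\rm loc}$ belongs to $W^{k+2,p}_{\rm loc}$. On $M$ one has $\|z\|_{W^{2,p}}\le C(\|\Delta z\|_p+\|z\|_p)$.

## 2. Coercivity: proof of (a)

We first prove an inequality that holds in every metric of the conformal class. Let $Z=\operatorname{Ric}-\frac14Sg$.

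Integrate (1), using $\int\langle\nabla\tau,du\rangle=-\|\tau\|_2^2$ and $|\nabla du|^2\ge\frac14|\tau|^2$. This gives $\|\tau\|_2^2\ge\frac43\int\langle\operatorname{Ric},T\rangle$, and therefore
$$
\mathcal E(u)\ \ge\ \frac23\int_M\big(Se-\langle\operatorname{Ric},T\rangle\big)=\frac12\int_MSe-\frac23\int_M\langle Z,T\rangle. \tag{2}
$$
Since $T$ is positive semidefinite with trace $e$, we have $|T-\frac14eg|^2=|T|^2-\frac14e^2\le\frac34e^2$. As $Z$ is trace-free,
$$
\langle Z,T\rangle\le\tfrac{\sqrt3}{2}\,|Z|\,e .
$$
By Cauchy–Schwarz and the definition of $\mu$, we have $\|S\|_2\ge\mu$. The definitions of $\kappa$ and $\theta$ then give
$$
12\|Z\|_2^2=\|S\|_2^2-48\kappa\le9\theta^2\|S\|_2^2,
\qquad\text{so}\qquad \|Z\|_2\le\tfrac{\sqrt3}{2}\,\theta\,\|S\|_2 .
$$
Substituting these bounds in (2), we obtain
$$
2\,\mathcal E(u)\ \ge\ \int_MSe-\theta\,\|S\|_2\|e\|_2 . \tag{3}
$$

We now choose the metric so that $\int Se$ is almost equal to $\|S\|_2\|e\|_2$. We may assume that $u$ is nonconstant. Let $f=e+\varepsilon$ with $\varepsilon>0$, and let $\phi>0$ be a first eigenfunction of
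$$
-6\Delta\phi+S\phi=\lambda f\phi .
$$
For the metric $\hat g=\phi^2g$,
$$
\hat S=\phi^{-3}(-6\Delta\phi+S\phi)=\lambda f\phi^{-2},\qquad \hat e=\phi^{-2}e,\qquad d\hat V=\phi^4\,dV .
$$
Since $\mu>0$, we have $\int\hat S\,d\hat V>0$, so $\lambda>0$. Hence
$$
\int_M\hat S\hat e\,d\hat V\ge\lambda\|e\|_2^2,\qquad
\|\hat e\|_{L^2(\hat g)}=\|e\|_2,\qquad
\|\hat S\|_{L^2(\hat g)}=\lambda\|f\|_2\ge\mu .
$$
Apply (3) in the metric $\hat g$. By conformal invariance of $\mathcal E$,
$$
2\,\mathcal E(u)\ \ge\ \lambda\|f\|_2\,\|e\|_2\Big(\frac{\|e\|_2}{\|e+\varepsilon\|_2}-\theta\Big).
$$
For small $\varepsilon$ the bracket is positive, so we may replace $\lambda\|f\|_2$ by $\mu$. Letting $\varepsilon\to0$ gives $2\mathcal E(u)\ge(1-\theta)\mu\|e\|_2$, which is (a). ∎

*Remark.* Compactness of $N$ was not used. For $N=\mathbb R$, $\mathcal E$ is the quadratic form of the Paneitz operator. So this argument also reproves the theorem of [8] that, under our hypotheses on $M$, this operator is nonnegative with kernel the constants.

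## 3. Improving a minimizing sequence

From now on $g$ is fixed.

**Lemma.** *For every $\Lambda>0$ there is a constant $K=K(\Lambda,M,N)$ with the following property. Every smooth map $u$ with $\mathcal E(u)\le\Lambda$ is homotopic to a smooth map $v$ with*
$$
\mathcal E(v)\le\mathcal E(u)\qquad\text{and}\qquad\|v\|_{W^{2,4}(M,\mathbb R^L)}\le K .
$$

*Proof.* **Choice of $v$.** Let $u(t)$ be the harmonic map flow starting at $u$, and let $u_i$ denote the components of $du(t)$ in an orthonormal frame. Commuting derivatives gives
$$
\nabla_tu_i=\nabla_i\tau,\qquad\nabla_t\tau=\Delta\tau+\sum_iR^N(\tau,u_i)u_i . \tag{4}
$$
The curvature hypothesis says that $\langle R^N(\tau,u_i)u_i,\tau\rangle\le0$. Let $b$ be the maximum over $M$ of the operator norm of $B$. Then
$$
\begin{aligned}
\frac{d}{dt}\mathcal E(u(t))
&=2\int_M\Big(\langle\nabla_t\tau,\tau\rangle+\sum_{i,j}B_{ij}\langle\nabla_i\tau,u_j\rangle\Big)\\
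&\le-2\|\nabla\tau\|_2^2+2b\,\|\nabla\tau\|_2\|du\|_2\\
&\le-\|\nabla\tau\|_2^2+b^2\|du\|_2^2 .
\end{aligned}\tag{5}
$$
By (a), $\mathcal E\ge0$, so this derivative cannot stay below $-1$ forever. Let $t_*\ge0$ be the first time at which it is at least $-1$, and put $v=u(t_*)$. Then $v$ is homotopic to $u$, and
$$
\mathcal E(v)\le\mathcal E(u),\qquad\|\nabla\tau(v)\|_2^2\le1+b^2\|dv\|_2^2 . \tag{6}
$$

**Estimates for $v$.** Now let $\tau$ and $e$ refer to $v$, and let $C$ denote constants depending only on $\Lambda$, $M$ and $N$.

By (a), $\|e\|_2=\|dv\|_4^2\le C$, and hence $\|dv\|_2\le C$. So $\|\tau\|_2^2\le\mathcal E(v)+b\|dv\|_2^2\le C$, and $\|\nabla\tau\|_2\le C$ by (6). Apply the Sobolev embedding $W^{1,2}\subset L^4$ to $|\tau|$, using $\big|\nabla|\tau|\big|\le|\nabla\tau|$. This gives
$$
\|\tau\|_4\le C .
$$
Next multiply (1) by $e$, drop the term $e|\nabla dv|^2$, and integrate. By Hölder's inequality,
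$$
\tfrac12\|\nabla e\|_2^2\ \le\ \|\nabla\tau\|_2\,\|dv\|_4\,\|e\|_4+C\|e\|_2^2\ \le\ C\big(\|e\|_4+1\big).
$$
The same Sobolev embedding gives $\|e\|_4^2\le C(\|e\|_4+1)$, so
$$
\|e\|_4\le C .
$$
As a map into $\mathbb R^L$, $v$ is bounded and satisfies
$$
\Delta v=\tau+\operatorname{tr}A(v)(dv,dv). \tag{7}
$$
Thus $\|\Delta v\|_4\le\|\tau\|_4+C\|e\|_4\le C$, and the linear $W^{2,4}$ estimate finishes the proof. ∎

## 4. Existence of a minimizer

Let $W^{2,4}(M,N)$ be the set of maps in $W^{2,4}(M,\mathbb R^L)$ with values in $N$. We define $\tau$ on this set by (7), and $\mathcal E$ by the same formula as before. In dimension four, $W^{2,4}$ embeds compactly in $C^0$ and in $W^{1,p}$ for every $p<\infty$. This has three consequences.

1. The energy $\mathcal E$ is continuous under strong convergence in $W^{2,4}(M,N)$ and lower semicontinuous under weak convergence. Indeed, along a weakly convergent sequence, $T$ and the last term of (7) converge strongly in $L^2$.
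2. Weak limits preserve homotopy classes, because uniformly close maps into $N$ are homotopic.
3. Smooth maps are dense in $W^{2,4}(M,N)$. To see this, approximate by smooth $\mathbb R^L$-valued maps, which then also converge uniformly and in $W^{1,8}$. Their nearest-point projections to $N$ converge in $W^{2,4}$ by the chain rule.

Fix a homotopy class, and let $m\ge0$ be the infimum of $\mathcal E$ over its smooth members. By these three facts, $m$ is also the infimum over its $W^{2,4}$ members.

By the Lemma, there is a minimizing sequence that is bounded in $W^{2,4}$. A subsequence converges weakly to some $u\in W^{2,4}(M,N)$. This map lies in the given class and has $\mathcal E(u)\le m$. So $u$ minimizes $\mathcal E$ among the $W^{2,4}$ maps in the class.

## 5. Smoothness of the minimizer

Since $u$ is continuous, each point of $M$ lies in a coordinate ball $U$ whose closure is mapped into a chart of $N$. In that chart, with summation over repeated indices, put
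$$
\tau^\alpha=\Delta u^\alpha+\Gamma^\alpha_{\beta\gamma}\langle\nabla u^\beta,\nabla u^\gamma\rangle,\qquad w_\alpha=h_{\alpha\beta}\,\tau^\beta .
$$
Here and below, $h$, its Christoffel symbols $\Gamma$, and their derivatives are evaluated at $u$. The integrand of $\mathcal E$ is $h_{\alpha\beta}\big(\tau^\alpha\tau^\beta+B(\nabla u^\alpha,\nabla u^\beta)\big)$.

For $\xi\in C_c^\infty(U,\mathbb R^n)$ and small $s$, the map $u+s\xi$ is a competitor. Differentiating $\frac12\mathcal E(u+s\xi)$ at $s=0$ gives
$$
\int_U\big(w_\alpha\Delta\xi^\alpha+\langle X_\alpha,\nabla\xi^\alpha\rangle+Y_\alpha\xi^\alpha\big)\,dV=0,
$$
where
$$
\begin{aligned}
X_\alpha&=2\,\Gamma^\gamma_{\alpha\beta}\,w_\gamma\nabla u^\beta+h_{\alpha\beta}\,B\nabla u^\beta,\\
Y_\alpha&=\partial_\alpha\Gamma^\delta_{\beta\gamma}\,w_\delta\langle\nabla u^\beta,\nabla u^\gamma\rangle+\tfrac12\,\partial_\alpha h_{\beta\gamma}\big(\tau^\beta\tau^\gamma+B(\nabla u^\beta,\nabla u^\gamma)\big).
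\end{aligned}
$$
So, in the sense of distributions,
$$
\Delta u^\alpha=h^{\alpha\beta}w_\beta-\Gamma^\alpha_{\beta\gamma}\langle\nabla u^\beta,\nabla u^\gamma\rangle,\qquad
\Delta w_\alpha=\operatorname{div}X_\alpha-Y_\alpha . \tag{8}
$$

We know that $w\in L^4$ and that $\nabla u\in L^p$ for all $p<\infty$. Hence $X\in L^q$ for all $q<4$, and $Y\in L^2$. In dimension four $L^2\subset W^{-1,4}$, by duality from $W_0^{1,4/3}\subset L^2$. Thus $\Delta w\in W^{-1,q}$, and so $w\in W^{1,q}_{\rm loc}$, for all $1<q<4$. By Sobolev embedding, $w\in L^p_{\rm loc}$ for all $p<\infty$.

For $k\ge0$ let
$$
\mathcal A_k=\bigcap_{1<p<\infty}W^{k,p}_{\rm loc}(U).
$$
This is an algebra, by the Leibniz rule and Hölder's inequality. We have just shown that $\nabla u,w\in\mathcal A_0$.

Suppose that $\nabla u,w\in\mathcal A_k$. By the chain rule, smooth functions of $(x,u(x))$ lie in $\mathcal A_k$. The quantities $\Delta u$, $X$ and $Y$ are polynomials in $(\nabla u,w)$ with such functions as coefficients, so they lie in $\mathcal A_k$ too. Linear regularity applied to (8) gives $\nabla u,w\in\mathcal A_{k+1}$.

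By induction, $u$ is smooth. It minimizes $\mathcal E$ in its homotopy class, so it is a critical point of $\mathcal E$, that is, a C-harmonic map. This proves (b). ∎

## Appendix: conformal invariance

The invariance of $\kappa$ follows from the Chern–Gauss–Bonnet formula [8, §1]. The invariance of $\mathcal E$ is due to Bérard [1], and we recall the verification. If $\hat g=\exp(2\psi)\,g$, the standard transformation laws give
$$
\hat\tau=\exp(-2\psi)\big(\tau+2\,du(\nabla\psi)\big),\qquad
\hat B=B+4\nabla^2\psi-2(\Delta\psi)g-4\,d\psi\otimes d\psi .
$$
The terms quadratic in $d\psi$ cancel in the energy, leaving
$$
\mathcal E_{\hat g}(u)-\mathcal E_g(u)=4\int_M\Big(\langle\tau,du(\nabla\psi)\rangle+\big\langle T-\tfrac12eg,\nabla^2\psi\big\rangle\Big)\,dV .
$$
This vanishes after an integration by parts, because $\operatorname{div}(T-\frac12eg)=\langle\tau,du\rangle$.
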